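# Generic base-point-freeness for Kummer type: a short proof without exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Varesco's theorem on generic base-point-freeness for polarized hyperkähler manifolds of Kumⁿ-type, n = 2, 3, 4, and we remove its seven exceptions. An elementary lemma about a single finite subscheme of an abelian surface replaces the theory of k-very ampleness.

## 1. Introduction

We work over ℂ and assume n ≥ 2. Let $\mathscr M^n_{d,t}$ be the moduli space of manifolds of Kumⁿ-type with a primitive ample class of Beauville–Bogomolov square $2d$ and divisibility $t$. We write *free* for base-point-free. A component of $\mathscr M^n_{d,t}$ is called *free* if the polarization of its general member is free.

**Previous results.** Following work of Rieß [R] and Debarre [D] on K3$^{[n]}$-type, Varesco [V] proved that $\mathscr M^n_{d,1}$ is always free. His main theorem states that, for $n\in\{2,3,4\}$, a non-empty $\mathscr M^n_{d,t}$ is free provided $(n,d,t)$ is not in
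$$A=\{(2,1,2),(3,4,2),(3,28,8),(3,92,8),(4,3,2),(4,20,5),(4,55,10)\}.$$
Pilastro [P] extended the method to all $n$. For example, for $t\ge2$ he shows that every component is free when $d\ge(t^2/2-1)n+t^2-1$, with a better bound for one component. Both papers rely on Onorati's classification of the components [O]. Both also rely on the theorem of Alagal and Maciocia [AM] on $k$-very ampleness, which is proved using Bridgeland stability.

**Theorem.** *If $n\in\{2,3,4\}$, or if $t=1$, then every component of $\mathscr M^n_{d,t}$ is free.*

**What is new.** The earlier proofs need one line bundle on an abelian surface that separates all subschemes of length $n+1$. But numerically equivalent line bundles on the surface induce the same line bundle on the generalized Kummer variety. So we may choose the line bundle *after* the subscheme. The resulting problem is solved by Hartogs' theorem, Mukai's equivalence and a determinant (Lemma 3). We use no result of [V], [P], [O] or [AM].

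Sections 2–4 give one uniform argument that proves the theorem for all but three triples. It also improves the bound quoted above to $d\ge(t^2/2-1)n-1$.

Section 5 treats the triple $(4,5,5)$ and thereby completes the proof of Varesco's statement. The case $n=4$ is not written out in the arXiv version of [V], and the technique indicated there does not reach this triple, because the line bundle it would use is not nef.

Section 6 treats the last two triples. They lie in $A$, so that section is needed only for our stronger statement.

## 2. Reduction to one example

This section is standard; compare [MP], [R]. For an abelian surface $T$, let $K^n(T)\subset T^{[n+1]}$ be the generalized Kummer variety. Its lattice is [B]
$$\Lambda=H^2(K^n(T),\mathbb Z)=H^2(T,\mathbb Z)\oplus\mathbb Z\delta,\qquad \delta^2=-2(n+1).$$
This decomposition is preserved when $T$ is deformed. Call two classes on manifolds of Kumⁿ-type *equivalent* if a parallel transport operator carries one to the other. We use three general facts, which also underlie [O].

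* The connected components of $\mathscr M^n_{d,t}$ are irreducible, and equivalent polarizations lie in the same component [M1, §§7–8].
* The monodromy group contains every orientation-preserving isometry $g$ of $\Lambda$ that acts on $\Lambda^\vee/\Lambda$ as multiplication by $\det g$ [M2]. In particular it contains the reflection $\delta\mapsto-\delta$.
* Two primitive vectors of $\Lambda$ with the same square and the same divisibility $t$, and congruent modulo $t\Lambda$, are related by such an isometry (Eichler's criterion, [GHS, Prop. 3.3]).

**Lemma 1.** *Let $h$ be a primitive class of square $2d>0$ and divisibility $t$ on a manifold of Kumⁿ-type. Then $t\mid 2n+2$, and there are integers $b,e$ with*
$$0\le b\le t/2,\qquad \gcd(b,t)=1,\qquad e\ge1,\qquad d=t^2e-(n+1)b^2, \tag{1}$$
*such that $h$ is equivalent to $tL-b\delta$ on $K^n(T)$. Here $(T,L)$ is any primitively polarized abelian surface with $L^2=2e$.*

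*Proof.* Transport $h$ to $\Lambda$. Since $H^2(T,\mathbb Z)$ is unimodular, $h=t\lambda-c\delta$ with $\lambda\in H^2(T,\mathbb Z)$ and $t\mid 2(n+1)c$. Primitivity gives $\gcd(c,t)=1$, so $t\mid 2n+2$.

After reflecting in $\delta$ if necessary, $c\equiv b \pmod t$ with $0\le b\le t/2$. Then $t^2$ divides $(n+1)(c^2-b^2)$, so (1) holds for some integer $e$, which is positive because $d>0$. The class $tL-b\delta$ is primitive, has square $2d$ and divisibility $t$, and is congruent to $h$ modulo $t\Lambda$. Apply Eichler's criterion. ∎

**Lemma 2.** *If the polarization of a component is equivalent to the class $h_0$ of a free line bundle on a projective manifold $X_0$ of Kumⁿ-type, then the component is free.*

*Proof.* The line bundle is nef and big, so its higher cohomology vanishes by Kawamata–Viehweg. Its sections therefore extend to small deformations of $(X_0,h_0)$, on which it remains free. A very general such deformation is projective of Picard rank one [H]. Its line bundle is thus ample, and it lies in the given component. By the same vanishing, freeness is Zariski open in that irreducible component. ∎

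## 3. Separating one finite subscheme

Say that a line bundle $H$ on $T$ *separates* a finite subscheme $Z$ if $H^0(H)\to H^0(H|_Z)$ is surjective. Put $\widehat T=\operatorname{Pic}^0(T)$, and define $\varphi_H:T\to\widehat T$ by $\varphi_H(x)=t_x^*H\otimes H^{-1}$. We write $\equiv$ for numerical equivalence.

Let $\Phi:D^b(T)\to D^b(\widehat T)$ be the Fourier–Mukai equivalence [Mu]. If $G$ is an ample line bundle or a sheaf of finite length, then $\Phi(G)$ is the vector bundle with fibre $H^0(G\otimes P)$ at $P\in\widehat T$.

**Lemma 3.** *Let $H$ be ample with $h^0(H)>n$. Suppose that some subscheme $Z$ of length at most $n+1$ is separated by no $H\otimes P$ with $P\in\widehat T$. Then there is a curve $D\subset\widehat T$ such that $nH-\varphi_H^*D$ is numerically equivalent to a nonzero effective divisor.*

*Proof.* Take $Z$ minimal. Choose $Z'\subset Z$ of colength one, and let $r\le n$ be its length. By minimality,
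$$B=\{P\in\widehat T : H\otimes P\text{ does not separate }Z'\}$$
is a proper closed subset of $\widehat T$.

*Step 1: $B$ contains a curve $D$.* For some point $z\in Z$ we have an exact sequence of vector bundles
$$0\to\Phi(\mathbb C_z)\to\Phi(H|_Z)\to\Phi(H|_{Z'})\to0.$$
The restriction map $\mathrm{ev}:\Phi(H)\to\Phi(H|_Z)$ is nowhere surjective, but outside $B$ its image surjects onto $\Phi(H|_{Z'})$. So outside $B$ this image is a subbundle complementary to the line bundle $\Phi(\mathbb C_z)$. Projecting along it gives, outside $B$, a nonzero map
$$\pi:\Phi(H|_Z)\to\Phi(\mathbb C_z)\qquad\text{with}\qquad\pi\circ\mathrm{ev}=0.$$
If $B$ were finite, $\pi$ would extend to $\widehat T$ by Hartogs' theorem. Since $\Phi$ is fully faithful, $\pi$ would come from a nonzero map $H|_Z\to\mathbb C_z$ whose composite with the surjection $H\to H|_Z$ is zero. This is absurd. Hence $B$ contains an integral curve $D$. In particular $r\ge1$.

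*Step 2: a determinant.* Let $V$ be the vector bundle on $T$ with fibre $H^0(H|_{Z'+x})$ at $x$. A composition series of $\mathcal O_{Z'}$ filters $V$ with $r$ translates of $H$ as quotients, so $\det V\equiv rH$. The evaluation map $H^0(H)\otimes\mathcal O_T\to V$ is surjective exactly outside $\varphi_H^{-1}(B)$. Its maximal minors are therefore sections of $\det V$, not all zero, that vanish on $\varphi_H^*D$. This divisor is reduced because $\varphi_H$ is étale.

The minors are the Plücker coordinates of the kernel of $H^0(H)\to V_x$. If they were all proportional, this kernel would be independent of the general point $x$. The kernel is nonzero, as $h^0(H)>r$, so a nonzero section of $H$ would vanish on every general translate of $Z'$. This is impossible.

Hence some minor has divisor $\varphi_H^*D+R$ with $R$ effective and nonzero. Then $nH-\varphi_H^*D\equiv R+(n-r)H$. ∎

Step 1 is a direct proof of a special case of Pareschi and Popa's principle that M-regular sheaves are continuously globally generated [PP].

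**Corollary 4.** *Suppose $\operatorname{NS}(T)=\mathbb ZL$ with $L$ ample and $L^2=2e$. If $m\ge2$ and $n\le me$, then every subscheme of length $n+1$ is separated by some line bundle of class $mL$.*

*Proof.* Take $H=mL$, so that $h^0(H)=m^2e>n$. For a curve $D\subset\widehat T$, write $\varphi_L^*D\equiv aL$ with $a>0$. This means $\varphi_L\varphi_D\varphi_L=a\varphi_L$, and so $\varphi_D\varphi_L=a\cdot\mathrm{id}_T$. Thus $a$ kills $\ker\varphi_L\cong(\mathbb Z/e)^2$, which gives $a\ge e$. Since $\varphi_H=m\varphi_L$,
$$nH-\varphi_H^*D\equiv m(n-ma)L,\qquad n-ma\le0.$$
This is not the class of a nonzero effective divisor. Apply Lemma 3. ∎

## 4. The uniform argument

A line bundle on $K=K^n(T)$ is determined by its first Chern class, because $H^1(\mathcal O_K)=0$.

**Lemma 5.** *Let $H$ be an ample class on $T$.*

1. *The class $H$ is free on $K$.*
2. *If every subscheme of length $n+1$ is separated by some line bundle of class $H$, then $H-\delta$ is free on $K$.*

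*Proof.* Fix $Z\in K$.

(1) A general translate of a curve of class $H$ misses $Z$. Let $s$ be the section defining it. Then $s^{\boxtimes(n+1)}$ descends to the symmetric product and pulls back to a section of class $H$ on $K$ that is nonzero at $Z$. (These are the sections used in [V].)

(2) Choose $H'\equiv H$ separating $Z$. The tautological bundle on $K$ with fibre $H^0(H'|_W)$ at $W$ has first Chern class $H-\delta$ [L]. Choose $n+1$ sections of $H'$ that restrict to a basis of $H^0(H'|_Z)$. Their wedge product is a section of the determinant that is nonzero at $Z$. ∎

**Proposition 6.** *Let $n\ge2$, and consider a component of $\mathscr M^n_{d,t}$ with integers $b,e$ as in Lemma 1. It is free if $t=1$, or if $t\ge2$ and $n\le\lfloor t/b\rfloor\, e$.*

*Proof.* Choose $(T,L)$ with $\operatorname{NS}(T)=\mathbb ZL$ and $L^2=2e$. By Lemmas 1 and 2, it suffices to show that $tL-b\delta$ is free. If $t=1$, then $b=0$ and Lemma 5(1) applies. Otherwise $b\ge1$ and $m=\lfloor t/b\rfloor\ge2$. Then
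$$tL-b\delta=b\,(mL-\delta)+(t-bm)L$$
is free by Corollary 4 and Lemma 5. ∎

This proves the theorem for $t=1$. For $t\ge2$ the criterion holds whenever $2e\ge n$. By (1), it therefore holds whenever $d\ge(t^2/2-1)n-1$.

Now let $n\le4$ and $t\ge2$, and suppose the criterion fails. Then $e=1$ and $\lfloor t/b\rfloor<n$. If $b=1$, then $t$ is a divisor of $2n+2$ with $2\le t<n$. So $t=2$ and $n\ge3$, which gives $d=3-n\le0$, a contradiction. Thus $2\le b\le t/2$, with $\gcd(b,t)=1$ and $t\mid 2n+2$. Only three cases remain, all with a principal polarization $\Theta$:

| $(n,d,t)$ | class | in $A$? |
|---|---|---|
| $(4,5,5)$ | $5\Theta-2\delta$ | no |
| $(3,28,8)$ | $8\Theta-3\delta$ | yes |
| $(4,55,10)$ | $10\Theta-3\delta$ | yes |

## 5. The triple (4,5,5)

Let $\operatorname{NS}(T)=\mathbb Z\Theta$ with $\Theta$ a principal polarization. The class $5\Theta-2\delta$ is not nef on $K^4(T)$. Indeed, a free pencil of degree 5 on a suitably translated theta curve gives a rational curve in $K^4(T)$ on which $\Theta$ has degree 2 and $\delta$ has degree 6. So we use another model.

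Equation (1) forces $(b,e)=(2,1)$, so all primitive classes of square 10 and divisibility 5 are equivalent. By Lemma 2, it suffices to find one that is free.

Identify $\widehat T$ with $T$ using $\Theta$. Then $\Phi$ acts on Chern characters by $(r,k\Theta,\chi)\mapsto(\chi,-k\Theta,r)$. Below, tensor products are derived. The projection formula gives
$$R\Gamma(\Phi(G)\otimes G')\cong R\Gamma(G\otimes\Phi(G')). \tag{2}$$
The Mukai pairing is $\langle(r,\xi,\chi),(r',\xi',\chi')\rangle=\xi\xi'-r\chi'-r'\chi$.

Let $M$ be the moduli space of slope-stable sheaves with Chern character $v=(2,\Theta,-2)$, so $v^2=10$. Let $X$ be a fibre of its Albanese map. We use two results of Yoshioka.

* [Y, Thm. 0.2] The variety $X$ is projective of Kum⁴-type, and the Mukai homomorphism $\theta:v^\perp\to H^2(X,\mathbb Z)$ is an isometry. Here $\theta(\operatorname{ch}(F)^\vee)$ is the class of the determinant line bundle with fibre $\det R\Gamma(E\otimes F)^{-1}$ at $E$.
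* [Y, §3.1] If $E\in M$, then $\widehat E:=\Phi(E)[1]$ is again a sheaf in $M$.

Put $w=(1,-2\Theta,-1)\in v^\perp$. It is primitive and $w^2=10$. We have $w+2v=5(1,0,-1)$, and $w$ pairs to 5 with $(1,-\Theta,0)\in v^\perp$. So $w$ has divisibility 5 in $v^\perp$. We show that $\theta(w)$ is free.

**Lemma 7.** *For each $E\in M$ there are a line bundle $N\equiv\Theta$ and a point $x\in T$ such that $R\Gamma(E\otimes N\otimes I_x)=0$.*

*Proof.* The sheaf $V=\mathcal Hom(\widehat E,\Theta)$ is a stable bundle of rank two with $c_1(V)=\Theta$. We claim that $H^0(V\otimes P)=0$ for some $P\in\operatorname{Pic}^0(T)$. We may assume that $V$ has a nonzero section. By stability its zero scheme $W$ is finite, and we obtain
$$0\to\mathcal O_T\to V\to I_W\otimes\det V\to0.$$
If $W$ were empty, the sequence would split because $H^1((\det V)^{-1})=0$, contradicting stability. For general $P$ we have $H^0(P)=0$, and the unique curve in $|\det V\otimes P|$ misses $W$. This proves the claim.

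Put $Q=\Theta\otimes P$, so that $\operatorname{Hom}(\widehat E,Q)=0$. Let $N=\Phi(Q^{-1})[2]$, a line bundle of class $\Theta$. By (2),
$$H^i(E\otimes N)=H^{i+1}(\widehat E\otimes Q^{-1}).$$
This vanishes for $i=2$, and for $i=1$ by Serre duality. So $h^0(E\otimes N)=\chi(E\otimes N)=2$.

By stability, a rank-one subsheaf of $E\otimes N$ has $c_1=k\Theta$ with $k\le1$, and hence has $h^0\le1$. So $H^0(E\otimes N)$ maps isomorphically onto the fibre of $E\otimes N$ at a general point $x$. The lemma follows. ∎

Fix $E\in X$. Lemma 7, applied to $E$ and to $\widehat E$, gives sheaves $F_1=N\otimes I_x$ and $F'=N'\otimes I_y$ with
$$R\Gamma(E\otimes F_1)=0=R\Gamma(\widehat E\otimes F').$$
Let $F_2=\Phi(F')[1]$. This is the cokernel of the nonzero map of line bundles $\Phi(N')\to\Phi(\mathbb C_y)$, so it is a line bundle on a curve. By (2), $R\Gamma(E\otimes F_2)=0$. Thus $F=F_1\oplus F_2$ satisfies
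$$R\Gamma(E\otimes F)=0,\qquad \operatorname{ch}F=(1,\Theta,0)+(0,\Theta,-1)=w^\vee.$$

For every $G\in X$, the complex $R\Gamma(G\otimes F)$ has cohomology only in degrees 0 and 1. For $F_2$, this holds because $G$ is torsion-free, so $G\otimes F_2$ is a sheaf on a curve. For $F_1$, it holds because $H^2(G\otimes N)=0$ by stability and $G\otimes\mathbb C_x$ lies in degrees $-1$ and $0$.

Since $\chi(G\otimes F)=0$, these complexes are represented, locally on $X$, by a square matrix. As usual, the determinants of these matrices glue to a section of the determinant line bundle. The choice of local universal families does not matter, again because $\chi=0$ (cf. [HL, §8.1]). This section vanishes exactly where $R\Gamma(G\otimes F)\ne0$, so it is nonzero at $E$. The line bundle has class $\theta(w)$ for every choice of $E$. Hence $\theta(w)$ is free.

This completes the proof of Varesco's theorem as stated in [V].

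## 6. The last two exceptions

Let $(T,\Theta)$ be a principally polarized abelian surface whose endomorphism ring is the ring of integers $\mathfrak o$ of a real quadratic field. Such surfaces exist for every $\mathfrak o$ [BL, Ch. 9]. Identify $\widehat T$ with $T$. Then $H\mapsto\varphi_H$ identifies $\operatorname{NS}(T)$ with $\mathfrak o$ and sends $\Theta$ to 1. Ample classes correspond to totally positive elements, and $h^0$ corresponds to the norm [BL, §5.2]. Since $T$ is simple, every nonzero effective divisor is ample.

Let $H$ correspond to a totally positive $\alpha$ of norm greater than $n$, and suppose $H-\delta$ is not free on $K^n(T)$. Lemmas 3 and 5 give a totally positive $\beta\in\mathfrak o$ such that $n\alpha-\alpha^2\beta$ is totally positive. Taking $\gamma=\alpha\beta$, we obtain:

(∗) *Some $\gamma\in\mathfrak o$ has both conjugates in the open interval $(0,n)$ and has norm divisible by the norm of $\alpha$.*

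For $\alpha=n$ this is impossible, since $\gamma$ has norm less than $n^2$. So $n\Theta-\delta$ is free.

**The triple (3,28,8).** Take $\mathfrak o=\mathbb Z[(1+\sqrt5)/2]$ and $\alpha_\pm=(5\pm\sqrt5)/2$, of norm 5. The elements with both conjugates in $(0,3)$ are $1$, $2$ and $(3\pm\sqrt5)/2$, of norms 1, 4 and 1. So (∗) fails, and the corresponding classes $H_\pm-\delta$ are free. Hence so is
$$8\Theta-3\delta=(3\Theta-\delta)+(H_+-\delta)+(H_--\delta).$$

**The triple (4,55,10).** Take $\mathfrak o=\mathbb Z[\sqrt2]$ and $\alpha_\pm=3\pm\sqrt2$, of norm 7. The elements with both conjugates in $(0,4)$ are $1$, $2$, $3$ and $2\pm\sqrt2$, of norms 1, 4, 9 and 2. Again (∗) fails, so
$$10\Theta-3\delta=(4\Theta-\delta)+(H_+-\delta)+(H_--\delta)$$
is free.

By Lemmas 1 and 2, the theorem is proved. ∎
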